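# The minimum principle for arbitrary real forms

Claude

*Autonomous unpublished manuscript*

Let $C\subset\mathbb R^m$ be an open convex cone containing no line, and let $T=\mathbb R^m+iC$ be its tube. Let $G_{\mathbb R}$ be a connected Lie subgroup of $\mathrm{GL}_m(\mathbb R)$ preserving $C$, and let $G\subset \mathrm{GL}_m(\mathbb C)$ be the connected group with Lie algebra $\mathfrak g_{\mathbb R}\otimes\mathbb C$. The diagonal action of $G$ produces the extended tube $G\cdot T^N$.

For the Lorentz group of $\mathbb R^{1+3}$ this is a domain of holomorphy, by work of Zhou [Z1] and Heinzner [H]. The result was extended to $\mathrm{SO}_0(1,n)$ by Heinzner and Schützdeller [H-S], and recently to the connected unipotent subgroups of $\mathrm{SO}_0(1,n)$ by Kukol [Ku]. In §4 we settle the problem for all connected subgroups, and for homogeneous cones.

**Theorem 1.** (i) *Let $C$ be the positive light cone in $\mathbb R^{1+n}$, $n\ge2$, and let $G_{\mathbb R}\subset\mathrm{SO}_0(1,n)$. If $\mathfrak g_{\mathbb R}$ contains the hyperbolic Jordan component of each of its elements, for instance if $G$ is algebraic, then $G\cdot T^N$ is a domain of holomorphy for all $N$. Otherwise it is a domain of holomorphy for at most finitely many $N$.*

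(ii) *If $G_{\mathbb R}$ is transitive on $C$ and $G$ is algebraic, then $G\cdot T^N$ is a domain of holomorphy for all $N$. This applies to every homogeneous cone and the identity component of its linear automorphism group.*

Behind Theorem 1 lies a general question. Let $G$ be a connected complex Lie group with a connected real form $G_{\mathbb R}$, let $V$ be a holomorphic Stein $G$-manifold, and let $X\subset V$ be a $G_{\mathbb R}$-stable Stein domain. Suppose that $X$ is *orbit connected*, i.e., all the sets $\{g\in G;\ g\cdot z\in X\}$ are connected. Is $G\cdot X$ Stein?

For reductive $G$ the question is posed in this form in [Z2, §4]. A positive answer is recorded there for Loeb's pseudoconvex pairs, which include compact and nilpotent $G_{\mathbb R}$ but not the Lorentz group. The main theorem of [H] gives a positive answer under further hypotheses. It needs a quotient of $V$ for which $G\cdot X$ is saturated. It also needs an invariant plurisubharmonic function on $X$ which is strictly plurisubharmonic along the generic orbits and has two exhaustion properties.

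These conditions on the function come from the minimum principle. Kiselman's principle [K] for $G_{\mathbb R}=\mathbb R^k$ requires none of them, whereas Loeb's version [L] for general groups applies to smooth functions which are strictly plurisubharmonic exhaustions on the fibres. See also [D-Z-Z] for an $L^2$ approach.

Our main result determines the groups for which all these conditions can be dropped. A real simple Lie algebra is *Hermitian* if it is non-compact and its maximal compactly embedded subalgebra has non-zero centre. Plurisubharmonic functions may be identically $-\infty$, and pseudoconvex means locally Stein.

**Theorem 2.** *For a connected complex Lie group $G$ with connected real form $G_{\mathbb R}$ the following are equivalent.*

(i) *$\mathfrak g_{\mathbb R}$ has no Hermitian simple quotient.*

(ii) *For every holomorphic Stein $G$-manifold $V$ and every $G_{\mathbb R}$-stable orbit connected Stein domain $X\subset V$, the domain $G\cdot X$ is Stein.*

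(iii) *Let $\Omega\subset G\times\mathbb C^n$ be any pseudoconvex domain which is stable under left multiplication by $G_{\mathbb R}$ and has connected fibres $\Omega_z\subset G$. Let $u$ be any $G_{\mathbb R}$-invariant plurisubharmonic function on $\Omega$. Then the projection of $\Omega$ to $\mathbb C^n$ is pseudoconvex, and $z\mapsto\inf_{g\in\Omega_z}u(g,z)$ is plurisubharmonic on it.*

Thus the answer is positive for all solvable groups, for $\mathrm{SL}_n(\mathbb R)$ with $n\geq3$, and for the Lorentz and Poincaré groups of $\mathbb R^{1+n}$ with $n\ge3$. It is negative for $\mathrm{SL}_2(\mathbb R)$.

For the excluded groups, failure can occur only if $X$ is compressed into itself in a one-sided way. Set
$$W(X):=\{\xi\in\mathfrak g_{\mathbb R};\ \exp(it\xi)\cdot X\subset X\ \text{ for all } t\ge0\}.$$

**Theorem 3.** *Let $G$ be arbitrary, and let $V$ and $X$ be as in Theorem 2 (ii). If $W(X)\cap[\mathfrak g_{\mathbb R},\mathfrak g_{\mathbb R}]$ is a linear subspace, then $G\cdot X$ is Stein.*

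The theorem of [H] does not assume that $X$ is Stein, so it is not formally a special case of these results. Its Hamiltonian method is the first step of our proof (§1, Lemma 2). The new point is that the required exhaustions can be built from the boundary distance. For a non-compact simple group, an explicit family of analytic discs shows that this distance decays exponentially at infinity in $G_{\mathbb R}\backslash G$, unless the domain is stable under a semigroup of the kind introduced by Olshanskii [Ol].

## 1. Reduction of invariant Riemann domains.

In §1 and §2 the group $G$ is simply connected. Then $G$ is Stein ([M-M]) and $G_{\mathbb R}$ is closed. An ideal $\mathfrak j$ of $\mathfrak g_{\mathbb R}$ determines a closed complex normal subgroup $J$, and both $J$ and $G/J$ are simply connected. We give $L:=G\times\mathbb C^n$ a left invariant Hermitian metric.

A Riemann domain over a complex manifold is a Hausdorff manifold with a locally biholomorphic map to it. We use two classical theorems.

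* A Riemann domain over $\mathbb C^n$ with boundary distance $\delta$ is Stein if and only if $-\log\delta$ is plurisubharmonic ([O]).
* A Riemann domain over a Stein manifold is Stein if it is Stein over a neighbourhood of each point of the base ([D-G]).

Note also that if a map from a compact set into the base has a lift, then every nearby map has a nearby lift.

Let $p=(p_G,q):\Omega\to L$ be a Riemann domain, with the pulled back metric. For $\xi\in\mathfrak g$ we write $\exp(t\xi)\cdot x$ for the lift through $x$ of $t\mapsto \exp(t\xi)p(x)$, as far as it exists. We call $\Omega$ *invariant* if these flows are complete for all $\xi\in\mathfrak g_{\mathbb R}$.

A finite dimensional Lie algebra spanned by complete vector fields integrates to an action of the simply connected group ([P]). So the universal covering of $G_{\mathbb R}$ acts isometrically on an invariant $\Omega$. Its orbits are closed, being components of preimages of $G_{\mathbb R}$-orbits. The orbit space, denoted by $\Omega/G_{\mathbb R}$, is therefore a Hausdorff manifold, locally diffeomorphic to $G_{\mathbb R}\backslash L$.

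A *leaf* is a connected component of a fibre of $q$. Let $\Omega/G$ be the space of leaves with the quotient topology (compare [K], [H-I]). A path in a leaf can be displaced to the neighbouring leaves. Hence $\Omega\to\Omega/G$ is open and $\Omega/G\to\mathbb C^n$ is a local homeomorphism. We say that $\Omega$ has a *Stein reduction* if $\Omega/G$ is Hausdorff and Stein. This can be checked on each component of $\Omega$.

Let $J$ be as above and let $U$ be a small coordinate ball in $L/J$. A holomorphic section over $U$ identifies the part of $L$ over $U$ with $J\times U$. Thus the part $\Omega|U$ of $\Omega$ is an invariant Riemann domain for the group $J$.

**Lemma 1.** *Let $\Omega$ be invariant and Stein. If every $\Omega|U$ has a Stein reduction, then these reductions form an invariant Stein Riemann domain $\Omega/J$ over $L/J$, whose leaf space is $\Omega/G$.*

*Proof.* The space $\Omega/J$ is Hausdorff, and it is Stein by [D-G]. The flows of $\mathfrak g_{\mathbb R}$ descend because $J$ is normal. The map $\Omega\to\Omega/J$ is open and surjective with connected fibres, so the leaves correspond. $\square$

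The next lemma is the argument of [L] and [H, §2], written for leaves.

**Lemma 2.** *Let $D$ be an invariant Riemann domain with a smooth invariant strictly plurisubharmonic function $\phi$ which is an exhaustion of $D/G_{\mathbb R}$. Then $D$ has a Stein reduction.*

*Proof.* Let $\mu_\xi(x)=\frac{d}{dt}\big|_{0}\phi(\exp(it\xi)\cdot x)$, $\xi\in\mathfrak g_{\mathbb R}$, be the moment map. Then $Y:=\mu^{-1}(0)/G_{\mathbb R}$ is the set of critical points of $\phi$ along the leaves. For $\xi\ne0$ the function $\zeta\mapsto\phi(\exp(\zeta\xi)\cdot x)$ is strictly subharmonic and independent of $\operatorname{Re}\zeta$. So these critical points are non-degenerate minima mod $G_{\mathbb R}$, and by Morse theory each leaf contains exactly one.

By the implicit function theorem, $Y\to\mathbb C^n$ is a local diffeomorphism. Hence the continuous bijection $Y\to D/G$ is a homeomorphism. In particular $D/G$ is Hausdorff, and $\psi:=\phi|Y$ is a smooth exhaustion of it.

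Let $x\in\mu^{-1}(0)$, say with $q(x)=0$. Choose a local holomorphic section $s$ of $q$ through $x$ which at $x$ is orthogonal to the leaf for $\omega=2i\partial\bar\partial\phi$. Since $d\mu_\xi$ is the contraction of $\omega$ with the vector field of $\xi$, we have $\mu(s(z))=O(|z|^2)$. Therefore $\phi(s(z))-\psi(z)=O(|z|^4)$. So $\psi$ is strictly plurisubharmonic, and $D/G$ is Stein. $\square$

For a closed connected complex subgroup $S\subset L$, let $d_S(x)$ be the supremum of all $r$ such that $p(x)\gamma$ lifts through $x$ for every path $\gamma$ in $S$ which starts at $e$ and has length less than $r$. This is an invariant function. We write $d:=d_L$ and $\Omega_\varepsilon:=\{d>\varepsilon\}$. Then $d\le d_S$, and on each component $d$ is either infinite or $1$-Lipschitz.

Following an almost shortest path which does not lift, we see:

$(1)$ *If $0<t<d_S(x)<\infty$, then some path of length $t$ in $S$ leads from $x$ to a point $x'$ with $d_S(x')\le d_S(x)-t/2$.*

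The use of such distances in the Levi problem goes back to Hirschowitz [Hi].

**Lemma 3.** *If $\Omega$ is Stein, then $-\log d_S$ is plurisubharmonic.*

*Proof.* For $r<d_S(x)$, the lifts of all paths of length at most $r$ lie in a compact set, by the Hopf–Rinow argument. Left translations close to $e$ lift to this set. Hence $d_S$ is lower semicontinuous.

Let $\eta:[0,1]\to\operatorname{Lie}S$ be piecewise continuous with $|\eta|\le1$. For $\zeta\in\mathbb C$ solve $\gamma_\zeta^{-1}\gamma_\zeta'=\zeta\eta$, $\gamma_\zeta(0)=e$. Let $r_\eta(x)$ be the radius of the largest disc about $0$ on which the entire curve $\zeta\mapsto p(x)\gamma_\zeta(1)$ lifts through $x$. It is lower semicontinuous in $x$.

Embed $\Omega$ as a closed submanifold of some $\mathbb C^M$. The lift becomes a power series $\sum f_k(x)\zeta^k$ with holomorphic coefficients, and $r_\eta(x)$ is its radius of convergence. Thus
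$$-\log r_\eta=\limsup_k \tfrac1k\log|f_k|.$$
By Cauchy's estimates and Fatou's lemma this function is plurisubharmonic.

It remains to show that $d_S=\inf_\eta r_\eta$. The inequality $\le$ is clear. Let $r<\inf_\eta r_\eta(x)$. Replacing $\eta$ by $0$ after time $t$, we see that each disc $\zeta\mapsto p(x)\gamma_\zeta(t)$, $|\zeta|\le r$, lifts through $x$. By uniqueness these lifts depend continuously on $t$. So $p(x)\gamma_r$ lifts, and up to parametrization every path of length at most $r$ is of the form $\gamma_r$. $\square$

Let $B_\varepsilon\subset L$ be the ball of small radius $\varepsilon$ about $e$. For $x\in\Omega_\varepsilon$ and $h\in B_\varepsilon$, lifting defines a point $xh$. For a test function $\theta\ge0$ on $B_\varepsilon$ and left Haar measure, set
$$f*\theta(x):=\int f(xh)\theta(h)\,dh .$$
This operation preserves invariance and plurisubharmonicity. For $k$ near $e$ we have $f*\theta(xk)=\int f(xh)\theta(k^{-1}h)\,dh$. Hence $f*\theta$ is smooth, and each of its left invariant derivatives at $x$ is bounded by a constant times $\sup_{xB_\varepsilon}|f|$.

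**Proposition.** *Let $\Omega$ be invariant and Stein. Suppose that every $\Omega_\varepsilon$ carries a smooth invariant function $\sigma\ge0$ whose Levi form is bounded below by a positive constant times the metric. Then $\Omega$ has a Stein reduction.*

*Proof.* We adapt Oka's treatment of domains with infinitely many sheets. Let $\Omega$ be connected, fix $x_0\in\Omega$, and let $\varepsilon$ be small. Choose $\theta$ with integral $1$ and put $w:=(1/d)*\theta$. Then $1/(d+\varepsilon)\le w\le1/(d-\varepsilon)$, and so
$$\Omega_{6\varepsilon}\subset\{5\varepsilon w<1\}\subset\Omega_{4\varepsilon}.$$
Let $D$ be the component of $\{5\varepsilon w<1\}$ containing $x_0$.

Let $\rho(x)$ be the infimum of the lengths of paths in $\Omega_\varepsilon$ from the orbit of $x_0$ to $x$. If $K\subset\{d\ge\varepsilon\}$ is compact, then so is $K\overline B_{\varepsilon/2}$. By induction, the sublevel sets of $\rho$ are relatively compact in $\Omega/G_{\mathbb R}$. For $x\in D$ we have $|\rho-\rho(x)|\le\varepsilon$ on $xB_\varepsilon$, so $\rho*\theta$ has bounded Levi form on $D$. For large $c$ the function
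$$\phi:=\rho*\theta+c\,\sigma-\log(1-5\varepsilon w)$$
therefore satisfies the hypothesis of Lemma 2 on $D$.

Taking $\varepsilon=2^{-k}$, we obtain an increasing sequence of domains $D_k$ with union $\Omega$, each with a Stein reduction. Two points of $D_k/G$ with the same image in $\Omega/G$ have the same image in some $D_l/G$, and $D_l/G$ is Hausdorff. So if two sections of $D_k/G$ over a connected open set have images in $\Omega/G$ which meet, then they coincide in some $D_l/G$. It follows that $\Omega/G$ is Hausdorff.

It also follows that a section of $\Omega/G$ over a closed ball lifts to some $D_l/G$: lift it on finitely many small balls, and increase $l$ until the lifts agree on the overlaps. Hence the boundary distances of the $D_l/G$ increase to the boundary distance $\delta$ of $\Omega/G$. So $-\log\delta$ is plurisubharmonic. $\square$

**Corollary.** *If all simple quotients of $\mathfrak g_{\mathbb R}$ are compact, for instance if $\mathfrak g_{\mathbb R}$ is solvable, then every invariant Stein Riemann domain has a Stein reduction.*

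*Proof.* By Lemma 1 we may assume that $G_{\mathbb R}$ is $\mathbb R$ or is compact and simple. In the first case take $\sigma=|\operatorname{Im}p_G|^2+|q|^2$.

In the second case take $\sigma=\|\operatorname{Ad}p_G\|^2+|q|^2$, with the Hilbert–Schmidt norm of a $G_{\mathbb R}$-invariant Hermitian product on $\mathfrak g$. The Levi form of the first term at $g$, in the left invariant direction $\eta$, is $\|\operatorname{Ad}g\circ\operatorname{ad}\eta\|^2$. By the Cartan decomposition we may assume that $\operatorname{Ad}g$ is diagonal in a fixed root decomposition, with eigenvalues at least $1$ on a fixed Borel subalgebra. Let $P$ be the orthogonal projection onto that subalgebra. The Levi form is then at least $\|P\circ\operatorname{ad}\eta\|^2$. If this vanishes, then $[\eta,\mathfrak g]$ is Killing-orthogonal to the opposite Borel subalgebra. So $\eta$ centralizes that subalgebra, and $\eta=0$. $\square$

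## 2. The compression cone.

In this section $\Omega$ is a connected invariant Stein Riemann domain over $L$. We set
$$W=W(\Omega):=\{\xi\in\mathfrak g_{\mathbb R};\ \exp(it\xi)\cdot x\text{ exists for all }t\ge0\text{ and all }x\in\Omega\}.$$
For an abelian subalgebra $\mathfrak a\subset\mathfrak g_{\mathbb R}$ and $\ell\in\mathfrak a^*$ let
$$\Gamma_{\mathfrak a}(x):=\{a\in\mathfrak a;\ \exp(ia)\cdot x\text{ exists}\},\qquad s_\ell(x):=\sup_{\Gamma_{\mathfrak a}(x)}\ell .$$

**Lemma 1.** (i) *The set $\Gamma_{\mathfrak a}(x)$ is open and convex. For a path $\zeta$ in $\mathfrak a^{\mathbb C}$ starting at $0$, the path $\exp(\zeta)p(x)$ lifts through $x$ if and only if $\operatorname{Im}\zeta$ stays in $\Gamma_{\mathfrak a}(x)$. The end point of the lift depends only on that of $\zeta$.*

(ii) *The function $-s_\ell$ is plurisubharmonic. In particular, if $\xi\in\mathfrak g_{\mathbb R}$ and $\exp(it\xi)\cdot x$ exists for all $t\ge0$ and all $x$ in a set of positive measure, then $\xi\in W$.*

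(iii) *If $W\cap\mathfrak a=0$, then $\Gamma_{\mathfrak a}(x)$ is bounded for almost all $x$.*

*Proof.* For a coordinate ball $U\subset\Omega$ consider
$$\{(\zeta,x,y)\in\mathfrak a^{\mathbb C}\times U\times\Omega;\ p(y)=\exp(\zeta)p(x)\}.$$
This is an invariant Stein Riemann domain over $\mathfrak a^{\mathbb C}\times U$. Its leaf space is Hausdorff by the Corollary in §1. So the union $P$ of the leaves through the points $(0,x,x)$ is open and closed, and hence Stein.

Each leaf maps injectively to $\mathfrak a^{\mathbb C}$. For $\dim\mathfrak a=1$ this holds because a connected $1$-manifold spread over $\mathbb R$ is an interval. In general, reduce by a line (§1, Lemma 1) and use induction. By Bochner's tube theorem each leaf is a convex tube. This proves (i), and it shows that $P=\{(\zeta,x);\ \operatorname{Im}\zeta\in\Gamma_{\mathfrak a}(x)\}$.

Kiselman's theorem [K], which is statement (iii) of Theorem 2 for $G_{\mathbb R}=\mathbb R^k\subset\mathbb C^k$, now applies to $-\ell(\operatorname{Im}\zeta)$ on $P$. This gives (ii).

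The $\ell$ with $s_\ell\not\equiv\infty$ are those for which $s_\ell$ is finite almost everywhere, so they form a convex cone. If this cone is not $\mathfrak a^*$, there is an $a\ne0$ on which all its elements are non-positive. By the separation theorem every $\Gamma_{\mathfrak a}(x)$ then contains $\mathbb R_+a$, i.e., $a\in W$. This proves (iii). $\square$

**Lemma 2.** *$W$ is a closed convex $\operatorname{Ad}G_{\mathbb R}$-invariant cone. If $\mathfrak g_{\mathbb R}$ is simple, non-compact and not Hermitian, then $W=0$ or $W=\mathfrak g_{\mathbb R}$.*

*Proof.* Invariance is clear, and we may assume that $d$ is finite. If $\xi\in W$, the flow of $i\xi$ carries lifted paths to lifted paths, so $d$ is non-decreasing along it. Conversely, suppose that $d$ is non-decreasing along this flow. Each flow line has constant speed, so it exists for all positive times. Thus $\xi\in W$ if and only if the distributional derivative of $d$ along $i\xi$ is non-negative. This condition is closed and convex in $\xi$.

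The second statement is the easy half of the Kostant–Vinberg theorem ([V2]). If $W\neq\mathfrak g_{\mathbb R}$, then the ideal $W\cap-W$ is zero. Averaging a non-zero element of $W$ over a maximal compact subgroup of $\operatorname{Ad}G_{\mathbb R}$ then gives a non-zero fixed vector. Such a vector exists only in the Hermitian case. $\square$

Call $E\in\mathfrak g\setminus\{0\}$ *special* if $[[E,\bar E],E]=2E$, and put $\xi_E:=-i[E,\bar E]\in\mathfrak g_{\mathbb R}$. Then there is a homomorphism $\mathrm{SL}_2(\mathbb C)\to G$ whose differential sends
$$\begin{pmatrix}0&1\\0&0\end{pmatrix}\mapsto E,\qquad \begin{pmatrix}0&0\\1&0\end{pmatrix}\mapsto\bar E,\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}\mapsto i\xi_E .$$
It maps $\mathrm{SU}(1,1)$ into $G_{\mathbb R}$. We suppress it from the notation.

**Lemma 3.** *Let $E$ be special. If for one point $x$ the disc $\exp(\zeta E)\cdot x$, $|\zeta|\le1$, exists, then $\xi_E\in W$.*

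*Proof.* For $r\ge0$ consider the holomorphic discs
$$a_r(\lambda):=\begin{pmatrix}\cosh r&0\\ \lambda\sinh r&1/\cosh r\end{pmatrix},\qquad|\lambda|\le1 .$$
We have $a_0\equiv e$, and $a_r(0)=\exp(it\xi_E)$ with $t=\log\cosh r$. For $|\lambda|=1$,
$$a_r(\lambda)=k_r(\lambda)\exp(-\bar\lambda\tanh r\,E),\qquad k_r(\lambda):=\begin{pmatrix}\cosh r&\bar\lambda\sinh r\\ \lambda\sinh r&\cosh r\end{pmatrix}.\tag{2}$$
Here $k_r(\lambda)=\exp r(\bar\lambda E+\lambda\bar E)\in G_{\mathbb R}$. Hence the boundary circles of the discs $a_r(\lambda)p(x)$ lift continuously for all $r\geq0$.

Suppose that the discs themselves lift continuously for $r<r_0<\infty$. Their boundaries stay in a compact set. So the lifted discs stay in its holomorphically convex hull, which is compact, and the lift extends beyond $r_0$. Thus all the discs lift, and $\exp(it\xi_E)\cdot x$ exists for all $t\ge0$. The hypothesis is open in $x$, so Lemma 1 (ii) applies. $\square$

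Now let $\mathfrak g_{\mathbb R}$ be semisimple, and let $\mathfrak s=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a non-compact simple ideal. Let $S$, $S_{\mathbb R}$ and $S_u$ be the connected subgroups with Lie algebras $\mathfrak s^{\mathbb C}$, $\mathfrak s$ and $\mathfrak k\oplus i\mathfrak p$. The group $S_u$ is compact. Let $\mathfrak t\subset\mathfrak k$ be maximal abelian. Mostow's decomposition $S=\exp\mathfrak p\,\exp(i\mathfrak k)\,S_u$ ([M]) gives
$$S=S_{\mathbb R}\exp(i\mathfrak t)S_u .$$

**Lemma 4.** *Suppose that $W$ contains no $\xi_E$. Then there are $c_1,c_2>0$ such that*
$$d_S(x)\le c_1e^{-c_2|\tau|}$$
*whenever $\tau\in\mathfrak t$ and the $S$-component of $p_G(x)$ lies in $S_{\mathbb R}\exp(i\tau)S_u$.*

*Proof.* For each non-zero weight $\alpha$ of $\mathfrak t$ on $\mathfrak p^{\mathbb C}$ choose $E_\alpha\ne0$ in $\mathfrak p^{\mathbb C}$ with $[\tau,E_\alpha]=i\alpha(\tau)E_\alpha$. The element $\xi:=-i[E_\alpha,\bar E_\alpha]$ of $\mathfrak k$ commutes with $\mathfrak t$, so it lies in $\mathfrak t$. The Killing form $\kappa$ satisfies
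$$\kappa(\xi,\tau)=\alpha(\tau)\,\kappa(E_\alpha,\bar E_\alpha),\qquad \kappa(E_\alpha,\bar E_\alpha)>0,$$
and it is negative definite on $\mathfrak t$. Hence $\alpha(\xi)<0$. Since $[i\xi,E_\alpha]=-\alpha(\xi)E_\alpha$, we can rescale $E_\alpha$ to be special.

By invariance we may assume that the $S$-component of $p_G(x)$ is $g=\exp(i\tau)u$ with $u\in S_u$. Then
$$\exp(\zeta E_\alpha)\,g=g\,\exp\big(\zeta e^{\alpha(\tau)}\operatorname{Ad}(u^{-1})E_\alpha\big).$$
By Lemma 3 this disc does not lift over $|\zeta|\le1$. Thus $d_S(x)\le c_1e^{\alpha(\tau)}$ for every $\alpha$. The weights occur in pairs $\pm\alpha$, and they span $\mathfrak t^*$ because $\mathfrak k$ acts faithfully on $\mathfrak p$. So $\min_\alpha\alpha(\tau)\le-c_2|\tau|$. $\square$

**Proposition.** *Let $\mathfrak g_{\mathbb R}$ be a sum of non-compact simple ideals $\mathfrak s_j$. If $W$ contains no $\xi_E$, then $\Omega$ has a Stein reduction.*

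*Proof.* The functions $u_j:=1/d_{S_j}$ are invariant and plurisubharmonic, and $1/c_1\le u_j\le1/d$. Fix a small $\varepsilon$ and non-negative test functions $\theta_1,\theta_2,\dots$ on $B_\varepsilon$ with dense span. For rapidly decreasing $b_k>0$ the function
$$\sigma:=|q|^2+\sum_{j,k}b_k\,(u_j*\theta_k)^2$$
is smooth and invariant on $\Omega_{3\varepsilon}$. Its Levi form is at least $|dq|^2+\sum b_k|\partial(u_j*\theta_k)|^2$. By the Proposition in §1 it suffices to show that this form is uniformly positive.

Suppose that it tends to $0$ at points $x_\nu\in\Omega_{3\varepsilon}$, in left invariant unit directions $\eta_\nu\to\eta$. Then $\eta\in\mathfrak g$. Fix $j$ such that $\eta$ has a non-zero component in $\mathfrak s_j^{\mathbb C}$. By Lemma 4, applied to all factors, the points $p_G(x_\nu)$ are bounded mod $G_{\mathbb R}$. So we may assume that $p_G(x_\nu)\to g$.

The plurisubharmonic functions $v_\nu(h):=u_j(x_\nu h)$ on $B_{2\varepsilon}$ lie between $1/c_1$ and $1/\varepsilon$. After passing to a subsequence, they converge in $L^1_{\rm loc}$ to a plurisubharmonic function $v$ with the same bounds. By Hartogs' lemma,
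$$\limsup v_\nu(h_\nu)\le v(h)\quad\text{whenever } h_\nu\to h\in B_{2\varepsilon}\tag{3}$$
(see [Hö, §3.2]).

Let $\mathfrak m\subset\mathfrak g$ be the real Lie algebra of those right invariant vector fields which annihilate the distribution $v$ on $B_\varepsilon$. By invariance of $u_j$, it contains the real form $\mathfrak h:=\operatorname{Ad}(g^{-1})\mathfrak g_{\mathbb R}$. Hence $\mathfrak m=\mathfrak h+i\mathfrak b$ for an ideal $\mathfrak b$ of $\mathfrak h$. For each $k$, the differential at $\zeta=0$ of
$$u_j*\theta_k(x_\nu\exp\zeta\eta_\nu)=\int v_\nu(\exp(\zeta\eta_\nu)h)\,\theta_k(h)\,dh$$
tends to $0$. So $\eta$ and $i\eta$ belong to $\mathfrak m$, i.e., $\eta\in\mathfrak b^{\mathbb C}$. Since $\mathfrak b^{\mathbb C}$ is a sum of some of the ideals $\mathfrak s_l^{\mathbb C}$, it contains $\mathfrak s_j^{\mathbb C}$. Plurisubharmonic functions which agree almost everywhere are equal. Therefore $v(k)=v(e)$ for all $k\in S_j$ at distance at most $t:=\varepsilon/2$ from $e$ in $S_j$.

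By $L^1$ convergence and the submean inequality, there are $h_\nu\to e$ with $\liminf v_\nu(h_\nu)\ge v(e)$. By (1) there are $k_\nu\in S_j$, at distance at most $t$ from $e$, such that
$$1/v_\nu(h_\nu k_\nu)\le1/v_\nu(h_\nu)-t/2 .$$
We may assume that $k_\nu\to k$. Then (3) gives $1/v(k)\le1/v(e)-t/2$, a contradiction. $\square$

To treat general groups, let $\mathfrak r$ be the radical of $\mathfrak g_{\mathbb R}$ and put $\mathfrak n:=[\mathfrak g_{\mathbb R},\mathfrak r]$. This ideal is nilpotent, and $\mathfrak g_{\mathbb R}/\mathfrak n$ is reductive. Call $\Omega$ *rigid* if $W\cap\mathfrak n=0$ and $W$ contains no $\xi_E$.

Let $\mathfrak a$ be the centre of $\mathfrak n$ and $A=\exp\mathfrak a^{\mathbb C}$. By §1, $\Omega':=\Omega/A$ is an invariant Stein Riemann domain over $L/A$.

**Lemma 5.** *If $\Omega$ is rigid, then so is $\Omega'$.*

*Proof.* By Lemma 1 (i), $\Omega$ is an open subset of the principal $A$-bundle $L\times_{L/A}\Omega'$, and it meets each fibre in a non-empty convex tube. We write $x'$ for the image of $x$ in $\Omega'$.

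Suppose first that the image of some $\xi\in\mathfrak n\setminus\mathfrak a$ lies in $W(\Omega')$. The algebra $\mathfrak a_1:=\mathfrak a\oplus\mathbb R\xi$ is abelian. For every $x$, the ray $\exp(it\xi)\cdot x'$, $t\ge0$, lifts to a path in $\Omega$ starting at $x$, because the fibres are convex. By Lemma 1 (i), $\Gamma_{\mathfrak a_1}(x)$ is then unbounded. This contradicts Lemma 1 (iii).

Suppose next that $W(\Omega')$ contains $\xi_{E'}$ for a special $E'$. By Levi's theorem the corresponding copy of $\mathfrak{su}(1,1)$ lifts to $\mathfrak g_{\mathbb R}$. So $E'$ is the image of a special $E\in\mathfrak g$. We show that $\xi:=\xi_E$ lies in $W$, which is a contradiction.

We have $\exp(\zeta E)\exp(it\xi)=\exp(it\xi)\exp(e^{-2t}\zeta E)$. Hence the disc $\exp(\zeta E)\cdot x'$, $|\zeta|\le1$, exists for all $x'$ in a non-empty open set. Take a point $x$ over this set for which $\Gamma_{\mathfrak a}(x)$ is bounded. Then $g\cdot x'$ is defined along each of the holomorphic families
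$$g=\exp(\zeta E)\ \ (|\zeta|\le1),\qquad g=a_r(\lambda)\ \ (|\lambda|\le1),\qquad g=\exp(\zeta\xi)\ \ (\operatorname{Im}\zeta>-\delta),$$
where $\delta>0$ is small. For such $g$ put
$$\Gamma[g]:=\{a\in\mathfrak a;\ (\exp(ia)g\,p(x),\,g\cdot x')\in\Omega\},\qquad s(g,\ell):=\sup_{\Gamma[g]}\ell .$$
Lemma 1 (ii), applied to local holomorphic lifts to $\Omega$, shows that $s(\cdot,\ell)$ is superharmonic or identically $\infty$ along these families. Left multiplication of $g$ by a real element $k$ transforms $\Gamma[g]$ by $\operatorname{Ad}k$. So (2) gives, with $t=\log\cosh r$,
$$s(\exp it\xi,\ell)\ \ge\ \frac1{2\pi}\int_{|\lambda|=1}s\big(\exp(-\bar\lambda\tanh r\,E),\ \ell\circ\operatorname{Ad}k_r(\lambda)\big)\,|d\lambda| .\tag{4}$$

Give $\mathfrak a$ an inner product invariant under the $2\pi$-periodic group $R_\vartheta=\operatorname{Ad}\exp(\vartheta\xi)$. The mean value
$$F_\ell(t):=\frac1{2\pi}\int_0^{2\pi}s(\exp(\vartheta+it)\xi,\ \ell)\,d\vartheta=\frac1{2\pi}\int_0^{2\pi}s(\exp it\xi,\ \ell\circ R_\vartheta)\,d\vartheta$$
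is finite at $0$ and concave. It is therefore bounded above by an affine function. By compactness, the sets $\Gamma[\exp\zeta E]$, $|\zeta|\le1$, contain balls of a fixed radius $\varrho$ with bounded centres.

Suppose that $\mathrm{SU}(1,1)$ acts non-trivially on $\mathfrak a$. Then $\|\operatorname{Ad}k_r(\lambda)|_{\mathfrak a}\|\ge e^r\ge e^t$. For every orthonormal basis $(\ell_j)$ of $\mathfrak a^*$, (4) gives
$$\sum_j\big(s(\exp it\xi,\ell_j)+s(\exp it\xi,-\ell_j)\big)\ge2\varrho e^t .$$
Hence $\sum_j(F_{\ell_j}+F_{-\ell_j})(t)\ge2\varrho e^t$, which is impossible.

So the action on $\mathfrak a$ is trivial, and $s(\exp it\xi,\ell)=F_\ell(t)$. This concave function is bounded below on $[0,\infty)$ by (4), so it is non-decreasing. Hence $0\in\Gamma[e]\subset\Gamma[\exp it\xi]$, which means that $\exp(it\xi)\cdot x$ exists for all $t\ge0$. This holds for almost all $x$ in an open set, and so $\xi\in W$. $\square$

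**Theorem.** *The domain $\Omega$ has a Stein reduction if*

(a) *$\mathfrak g_{\mathbb R}$ has no Hermitian simple quotient, or*

(b) *$W\cap[\mathfrak g_{\mathbb R},\mathfrak g_{\mathbb R}]$ is a linear subspace.*

*Proof.* Suppose that an ideal $\mathfrak j$ is contained in $W$. Then $J$ acts on $\Omega$, and each $\Omega|U$ is the product of $J$ and the Stein manifold $p^{-1}(\{e\}\times U)$. So §1, Lemma 1 applies. Moreover $\Omega=L\times_{L/J}(\Omega/J)$, and $W$ is the preimage of $W(\Omega/J)$.

In case (a), by Lemma 1 and the Corollary in §1, we may assume that $\mathfrak g_{\mathbb R}$ is simple, non-compact and not Hermitian. By Lemma 2 either $W=\mathfrak g_{\mathbb R}$, which was just treated, or $W=0$, and the Proposition applies.

In case (b) we reduce by the ideal $W\cap[\mathfrak g_{\mathbb R},\mathfrak g_{\mathbb R}]$ and may assume that it is zero. Then $\Omega$ is rigid. Repeated use of Lemma 5 brings us to a rigid domain with $\mathfrak g_{\mathbb R}$ reductive. Let $\mathfrak j$ be the sum of the non-compact simple ideals. By Lemma 1 (ii), the cone of each component of each $\Omega|U$ is contained in $W$. So the Proposition applies to these components, and we can reduce by $J$. The Corollary in §1 applies to $\Omega/J$. $\square$

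## 3. Complexification of invariant domains.

Now let $G$ be any connected complex Lie group, with universal covering $\tilde G$. For a $G_{\mathbb R}$-stable Stein domain $X$ in a Stein $G$-manifold $V$ put
$$\Omega_X:=\{(g,z)\in\tilde G\times V;\ g\cdot z\in X\}\cong\tilde G\times X .$$
Let $X^*$ be the space of components of the fibres of $\Omega_X\to V$. This is the usual construction of a globalization ([P], [H-I]). The image of $X^*$ in $V$ is $G\cdot X$.

Over each coordinate ball of $V$, the manifold $\Omega_X$ is an invariant Stein Riemann domain. By §2, Lemma 1 (ii), the negative of the first exit time of $\exp(it\xi)\cdot z$ from $X$ is plurisubharmonic in $z\in X$. Since $X$ is connected, we obtain:

$(5)$ *If $\exp(it\xi)\cdot z\in X$ for all $t\ge0$ and all $z$ in a non-empty open set, then $\xi\in W(X)$.*

So every component of $\Omega_X$ over a ball has the cone $W(X)$. The Theorem of §2 and [D-G] now give the following result, which needs no orbit connectedness.

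**Theorem.** *If $\mathfrak g_{\mathbb R}$ has no Hermitian simple quotient, or if $W(X)\cap[\mathfrak g_{\mathbb R},\mathfrak g_{\mathbb R}]$ is a linear subspace, then $X^*$ is a Hausdorff Stein Riemann domain over $V$.* $\square$

**Lemma.** *Let $Y$ be a Stein Riemann domain over a Stein manifold $V$. If the automorphisms of $Y$ over $V$ act transitively on each fibre, then the image $Z$ of $Y$ is Stein.*

*Proof.* The translates of a section over a connected open set are equal or disjoint, and they fill the preimage of that set. So $Y\to Z$ is a covering. Over a coordinate ball of $V$, the boundary distance of $Y$ is therefore the pull back of that of $Z$. Hence $Z$ is locally Stein in $V$, and so it is Stein. $\square$

*Proof of Theorem 3 and of* (i)$\Rightarrow$(ii) *in Theorem 2.* If $X$ is orbit connected, the kernel of $\tilde G\to G$ acts transitively on the fibres of $X^*\to V$. Apply the Theorem and the Lemma. $\square$

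*Proof of* (i)$\Rightarrow$(iii). The preimage $\tilde\Omega$ of $\Omega$ in $\tilde G\times\mathbb C^n$ is Stein. So is the Hartogs domain
$$\{(x,w)\in\tilde\Omega\times\mathbb C;\ \log|w|+u(x)<0\}.$$
By §2 its leaf space $Y$ is a Stein Riemann domain over $\mathbb C^{n+1}$.

Let $(x_1,w)$ and $(x_2,w)$ be points of this domain over $(z,w)$. After moving $x_2$ by an element of the kernel of $\tilde G\to G$, we may assume that $x_1$ and $x_2$ lie in one leaf of $\tilde\Omega$. The paths $t\mapsto(x_j,tw)$, $0\le t\le1$, then define lifts to $Y$ of the same path with the same initial point. Since $Y$ is Hausdorff, they have the same end point. So the Lemma applies.

The image of $Y$ is the Hartogs domain $\{\log|w|+\inf_{g}u(g,z)<0\}$ over the projection of $\Omega$. Its pseudoconvexity is equivalent to the two assertions in (iii). $\square$

*Proof that* (ii) *and* (iii) *fail if* (i) *fails.* Let $\mathfrak s$ be a Hermitian simple quotient of $\mathfrak g_{\mathbb R}$. Let $Q$ be the quotient of $G$ by the identity component of the kernel of $G\to\operatorname{Aut}\mathfrak s^{\mathbb C}$. It is a semisimple group, hence Stein, and $G\to Q$ has connected fibres.

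We use the Borel and Harish-Chandra embeddings ([Hel, Ch. VIII, §7]). There is a decomposition $\mathfrak s^{\mathbb C}=\mathfrak p^+\oplus\mathfrak k^{\mathbb C}\oplus\mathfrak p^-$ such that $\mathbb C^m=\mathfrak p^+$ is an open subset of the flag manifold $Q/K^{\mathbb C}\exp\mathfrak p^-$. The orbit $D=G_{\mathbb R}\cdot0$ is a bounded domain in $\mathbb C^m$, star-shaped about $0$. The connected group $\exp(\mathfrak p^+)K^{\mathbb C}$ acts affinely on $\mathbb C^m$. It contains the translations and a one-parameter group of dilations $\delta_t$, $t>0$.

*Claim.* For every non-empty convex open $B\subset\mathbb C^m$, the set $\Sigma(B):=\{g\in Q;\ g\overline D\subset B\}$ is non-empty and connected.

Every $g\in\Sigma(\mathbb C^m)$ has the form $a\exp b$ with $a\in\exp(\mathfrak p^+)K^{\mathbb C}$ and $b\in\mathfrak p^-$. For $0<t\le1$ the element $\exp(tb)=\delta_t^{-1}\exp(b)\delta_t$ lies in $\Sigma(\mathbb C^m)$. So $\Sigma(\mathbb C^m)$ is connected. A sufficiently strong contraction towards a point of $B$ moves any given compact path in $\Sigma(\mathbb C^m)$ into $\Sigma(B)$. By convexity, all contractions towards that point preserve $\Sigma(B)$. This proves the Claim.

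Let $G$ act on $V:=Q\times\mathbb C^2$ by left multiplication on $Q$. Put
$$M:=\{(w,z)\in\mathbb C^m\times\mathbb C^2;\ \operatorname{Re}(z_1w_1+z_2)>0\},$$
$$X:=\{(g,z)\in V;\ (g^{-1}w,z)\in M\text{ for all }w\in\overline D\}.$$
The set $X$ is open and $G_{\mathbb R}$-stable. Since $M$ is Stein, each single $w$ defines a Stein open subset of $V$. An open set which is an intersection of Stein open subsets of $V$ is Stein, so $X$ is Stein. The fibres of $M$ over $\mathbb C^2$ are convex. By the Claim, $X$ is an orbit connected domain, and
$$G\cdot X=Q\times\big(\mathbb C^2\setminus\{z_1=0,\ \operatorname{Re}z_2\le0\}\big).$$
This contains Hartogs figures which it does not fill, so it is not Stein. Thus (ii) fails.

For (iii) let $B=\{w\in\mathbb C^m;\ |w_1|<1\}$ and
$$\Omega:=\{g\in G;\ g^{-1}\overline D\subset B\}\times\mathbb C,\qquad u(g,z):=\max_{w\in\overline D}\operatorname{Re}\big(z\,(g^{-1}w)_1\big).$$
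For the same reasons, $\Omega$ is invariant and pseudoconvex with connected fibres. The function $u$ is continuous, invariant and plurisubharmonic. Since $g^{-1}\overline D$ can be shrunk to any point of $B$, we have $\inf_gu(g,z)=-|z|$. This is not subharmonic. $\square$

*Remark.* For $G=Q$ the action on $V$ is free and proper, and $G\cdot X$ is saturated for the geometric quotient $V\to\mathbb C^2$. So for Hermitian groups the hypotheses on the quotient in [H] do not by themselves suffice.

## 4. Orbit geometry of tubes.

We return to the setting of Theorem 1 and put
$$\mathcal U(G):=\{g\in G;\ T\cap g^{-1}T\ne\emptyset\}.$$
The Hausdorff property of $X^*$ reduces the problem to this open set, which does not depend on $N$.

**Lemma 1.** *If every component of $\mathcal U(G)$ contains an element $\gamma$ with $\gamma T=T$, then $G\cdot T^N$ is Stein for all $N$.*

*Proof.* Let $X=T^N$. The map $z\mapsto-\bar z$ preserves $X$ and conjugates $\exp(it\xi)$ to $\exp(-it\xi)$. So the convex cone $W(X)$ is a linear subspace, and $X^*$ is Hausdorff and Stein by §3.

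The stabilizer of $X$ in $\tilde G$ acts on $X^*$ over $V=(\mathbb C^m)^N$ by left multiplication. By the Lemma in §3 it suffices to show that it is transitive on the fibres. By right translation we need only consider fibres over points of $X$.

Let $\mathcal U_1$ be a component of the preimage of $\mathcal U(G)$ in $\tilde G$. It contains an element $\gamma$ of the stabilizer. The open set
$$\{(g,z);\ g\in\mathcal U_1,\ z\in X\cap g^{-1}X\}$$
has non-empty convex fibres over $\mathcal U_1$, so it is connected. Sending $(g,z)$ to the leaf of $(g,z)$, or to the leaf of $(\gamma,z)$, gives two lifts to $X^*$ of the map $(g,z)\mapsto z$. They agree for $g=\gamma$, and therefore everywhere. $\square$

*Proof of Theorem 1* (ii). Fix $y\in C$. The orbit $G\cdot iy$ is Zariski open, so $T':=T\cap G\cdot iy$ is connected and dense in $T$. The set $\{(g,z);\ z\in T',\ gz\in T'\}$ projects onto $\mathcal U(G)$. It is also a fibre bundle over $T'\times T'$ whose fibre is the isotropy group $G_y$. Hence every component of $\mathcal U(G)$ contains a component of $G_y$.

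Let $\varphi$ be the characteristic function of $C$. It satisfies $\varphi(gv)=\varphi(v)/\det g$ for $g\in G_{\mathbb R}$, and the Hessian $b$ of $\log\varphi$ at $y$ is positive definite ([V1]). With $\ell:=-d\log\varphi(y)$, differentiation gives
$$\ell(\xi y)=\operatorname{tr}\xi,\qquad b(v,\xi y)=\ell(\xi v)\qquad(\xi\in\mathfrak g,\ v\in\mathbb C^m).$$
Since $\mathfrak gy=\mathbb C^m$, these identities show that $G_y$ preserves $\ell$, and then $b$.

So $G_y$ is an algebraic subgroup of $\mathrm O(b,\mathbb C)$ which is stable under complex conjugation. It is therefore self-adjoint, and by the polar decomposition each of its components contains a real element $\gamma$. This element normalizes $G_{\mathbb R}$ and fixes $y$, so it preserves $C=G_{\mathbb R}\cdot y$. Now Lemma 1 applies.

Finally, let $G_{\mathbb R}$ be the identity component of the automorphism group of a homogeneous cone $C$. The identity component of its normalizer preserves the open orbit $C$. So $\mathfrak g_{\mathbb R}$ is its own normalizer, and $G$ is algebraic. $\square$

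From now on $C$ is the light cone, $\Lambda_{\mathbb R}=\mathrm{SO}_0(1,n)$, and $\Lambda$ is its complexification. We use one known result on the future tube.

**Fact** ([H-S]). $T$ is orbit connected for $\Lambda$. In particular $\mathcal U(\Lambda)$ is connected.

The hyperbolic component $\xi_h$ of $\xi\in\mathfrak{so}(1,n)$ is a boost with eigenvalues $0$ and $\pm\beta$, where $\beta=\beta(\xi)\ge0$. The eigenvalues of $\xi$ and of $\operatorname{ad}\xi$ have real parts in $\{0,\pm\beta\}$. If $\beta>0$, then $\xi_e:=\xi-\xi_h$ is an infinitesimal rotation, and there is a linear form $\ell$, positive on $C$, with $\ell\circ\xi=\beta\ell$.

**Lemma 2.** *Every $g\in\mathcal U(\Lambda)$ has the form $k\exp(i\xi)$ with $k\in\Lambda_{\mathbb R}$, $\xi\in\mathfrak{so}(1,n)$ and $\beta(\xi)<\pi$. Moreover $k\exp(it\xi)\in\mathcal U(\Lambda)$ for $0\le t\le1$.*

*Proof.* The elements of this form make up an open set containing $e$, because $\sin(\operatorname{ad}\xi)/\operatorname{ad}\xi$ is invertible for $\beta(\xi)<\pi$. By the Fact it suffices to show that this set is relatively closed in $\mathcal U(\Lambda)$.

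Let $g_\nu=k_\nu\exp(i\xi_\nu)\to g$, and let $z,gz\in T$. There is an $\varepsilon>0$ such that $\arg\ell(z)$ and $\arg\ell(g_\nu z)$ lie in $[\varepsilon,\pi-\varepsilon]$ for all large $\nu$ and all $\ell$ positive on $C$. If $\beta(\xi_\nu)>0$, the corresponding eigenform satisfies
$$(\ell\circ k_\nu^{-1})(g_\nu z)=e^{i\beta(\xi_\nu)}\ell(z).$$
Hence $\beta(\xi_\nu)\le\pi-2\varepsilon$.

It remains to bound $\eta_\nu:=2i\xi_\nu$. The sequence $\exp\eta_\nu=\bar g_\nu^{-1}g_\nu$ converges, so the eigenvalues of $\eta_\nu$ are bounded. After conjugation by elements of a maximal compact subgroup of $\Lambda$, we may write $\eta_\nu=s_\nu+\sum_{\alpha>0}\eta_{\nu,\alpha}$ in a fixed Borel subalgebra, with bounded Cartan components $s_\nu$. The $\alpha$-component of the bounded sequence $\log(\exp(-s_\nu)\exp\eta_\nu)$ equals
$$\frac{1-e^{-\alpha(s_\nu)}}{\alpha(s_\nu)}\,\eta_{\nu,\alpha}$$
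plus a polynomial in the components of lower height, with bounded coefficients. The displayed factor is bounded away from $0$, since $|\operatorname{Im}\alpha(s_\nu)|\le2\pi-4\varepsilon$. By induction on the height, $\eta_\nu$ is bounded.

For the last statement let $z,gz\in T$ and let $\ell$ be positive on $C$. The harmonic function $\operatorname{Im}\ell(\exp(\zeta\xi)z)$ is positive on the boundary of the strip $0\le\operatorname{Im}\zeta\le1$. In the strip it is $O(e^{c|\zeta|})$ for some $c<\pi$. By the Phragmén–Lindelöf theorem it is positive throughout. So $\exp(it\xi)z\in T$ for $0\le t\le1$. $\square$

*Proof of Theorem 1* (i). Let $\hat G\subset\Lambda$ be the Zariski closure of $G$. It is defined over $\mathbb R$, and $[\hat{\mathfrak g},\hat{\mathfrak g}]=[\mathfrak g,\mathfrak g]$ ([B, §7]).

*Suppose that $\mathfrak g_{\mathbb R}$ contains all hyperbolic components.* For almost every $g\in G$, no eigenvalue of $\bar g^{-1}g$ is a root of unity other than $1$. Take such a $g$ in a given component of $\mathcal U(G)$, and write $g=k\exp(i\xi)$ as in Lemma 2. It suffices to show that $\xi\in\mathfrak g_{\mathbb R}$. Indeed, $k\exp(it\xi)$ then joins $k$ to $g$ in $\mathcal U(G)$, and Lemma 1 applies.

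The algebraic group $\hat G$ contains $\exp(2i\xi)=\bar g^{-1}g$. So it contains the elliptic component $\exp(2i\xi_h)$, and the one-parameter group through the remaining factor $\exp 2i(\xi-\xi_h)$, which has positive eigenvalues. If $\xi_h\ne0$, then $\exp(2i\xi_h)$ has infinite order, by the choice of $g$ and because $0<\beta(\xi)<\pi$. In all cases $\xi\in\hat{\mathfrak g}_{\mathbb R}$.

Let $G_1$ be the connected algebraic group generated by $[\hat G,\hat G]$ and the tori $\exp(\mathbb C\eta_h)$, $\eta\in\mathfrak g_{\mathbb R}$. By hypothesis $G_1\subset G$. In the real Lie algebra of the commutative group $\hat G/G_1$, the elements with zero hyperbolic component form an algebraic subalgebra containing the image of $\mathfrak g_{\mathbb R}$. So they form the whole algebra, and $\eta\mapsto\exp(2i\eta)$ is injective on it.

Modulo $G_1$ we have $g\equiv\exp(\eta_1+i\eta_2)$ with $\eta_1,\eta_2\in\mathfrak g_{\mathbb R}$. Thus $\exp(2i\xi)\equiv\exp(2i\eta_2)$. It follows that $\xi-\eta_2\in\operatorname{Lie}G_1$, and so $\xi\in\mathfrak g_{\mathbb R}$.

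*Suppose now that $\xi\in\mathfrak g_{\mathbb R}$ and $\xi_h\notin\mathfrak g_{\mathbb R}$.* We normalize $\beta(\xi)=1$.

*Claim.* There is a $t_0\in\mathbb R$ such that $e$ is not in the closure of $\{\bar g^{-1}g;\ g\in G\exp(it_0\xi_e)\}$.

Let $\mathfrak c$ be the real Lie algebra of $\hat G/[\hat G,\hat G]$. Since $\Lambda_{\mathbb R}$ has real rank one, the hyperbolic elements of $\mathfrak c$ are the multiples of the image of $\xi_h$. So $\eta\mapsto\exp(2i\eta)$ identifies $\mathfrak c/c\mathbb Z\xi_h$, for some $c>0$, with a closed subgroup of $\hat G/[\hat G,\hat G]$. Choose a linear form $f$ on $\mathfrak c$ which vanishes on the image of $\mathfrak g_{\mathbb R}$ and has $f(\xi_e)=1=-f(\xi_h)$. Then $f \bmod c$ is continuous on this subgroup. For $g\in G\exp(it\xi_e)$ it takes the value $t$ on $\bar g^{-1}g$. So $t_0=c/2$ proves the Claim.

Assume that $Z=G\cdot T^N$ is Stein. The group $\exp(\mathbb R\xi_e)$ normalizes $G$ and preserves $T^N$, so it preserves $Z$. So does $\exp(2\pi i\xi_e)=\exp(2\pi i\xi)\in G$. The rotation $\xi_e$ has a fixed point in $T^N$. For $z$ near this point, $\exp(it\xi_e)z$ lies in $T^N$ for $0\le t\le2\pi$, and hence in $Z$ for all real $t$. Apply (5) to $Z$ and the action of $\mathbb C$ generated by $\xi_e$. It shows that $\exp(it_0\xi_e)$ preserves $Z$.

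Let $z_1,z_2,\dots$ be dense in $T$, and suppose that $G\cdot T^N$ is Stein for infinitely many $N$. For each of these $N$ we obtain $g_N\in G\exp(it_0\xi_e)$ with $g_Nz_j\in T$ for all $j\le N$. By Mostow's decomposition $g_N\in\Lambda_{\mathbb R}\,h_N$, where $h_N=\exp(i\tau_N)u_N$, $\tau_N\in\mathfrak{so}(n)$, and $u_N$ lies in a compact group.

Fix $j$. The time component of $h_Nz_j$ is bounded, because $\exp(i\tau_N)$ does not change it. Since $\operatorname{Im}h_Nz_j\in C$, the whole imaginary part is bounded. The Lorentz square of $h_Nz_j$ is constant, so the real part is bounded as well.

Thus a subsequence of $(h_N)$ converges to some $h\in\Lambda$ with $hT\subset\overline T$. Since $\overline C$ contains no line, $h$ is real. Along this subsequence $\bar g_N^{-1}g_N=\bar h_N^{-1}h_N\to e$, which contradicts the Claim. $\square$
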